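# Correlations between local scaling exponents of exchange rates. Optimal estimation under arbitrary volatility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlations between exchange rates have been studied by plotting their moving-window DFA exponents against each other. We show that this procedure can report correlation or anticorrelation between independent, efficient markets. We then determine how accurately any method can measure the true covariance of two local exponents from $N$ returns. The returns are fractionally integrated with exponents of Hölder regularity $\beta$, and no stationarity, mixing or smoothness is asked of the volatility. The minimax error is of order $N^{-1/2}$ for $\beta\ge1/2$ and of exact order $(N^{-1}\log\log N)^{1/2}$ for $1/4<\beta<1/2$. It is $N^{-2\beta+o(1)}$ for $\beta\le1/4$. Explicit estimators attain these rates.

## 1 Introduction

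Currencies of developing countries alternate between calm and turmoil. Their volatility changes abruptly, and their persistence may change too. One would like to know whether the persistence of two currencies rises and falls together, without being misled by the volatility.

Ausloos and Ivanova [1] examined this for the Argentinian, Chilean and Mexican pesos. They computed exponents by detrended fluctuation analysis (DFA) [2] in a moving window, plotted them in pairs, and read the clouds as signs of correlation, anticorrelation and speculation. They gave no error analysis for the clouds.

The accuracy of a single DFA exponent has been studied by simulation [3] and by asymptotic theory [4,5]. A time-dependent exponent can be estimated pointwise [6], and a constant one under heteroskedasticity [7]. The closest results known to us are those of Mies [8] and of Mies and Wilkens [9]. They estimate integrated parameters, including the integrated Hurst exponent, at rate $N^{-1/2}$. They work under local stationarity, so the volatility must itself vary regularly. Moreover, one linearization around a pilot estimate, as in [8], leaves a remainder of the order of the squared pilot error. For $\beta$-Hölder parameters this is $N^{-2\beta/(2\beta+1)}$, which is negligible only for $\beta>1/2$.

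Here the regularity of the volatility is dropped, that remainder is removed, and matching lower bounds are proved. The threshold $1/4$, the rate $N^{-2\beta}$ and higher-order corrections are familiar for independent data [10–12]. Predictable weights that successively exhaust a bias appear in [13]. To our knowledge, the use of many lagged instruments for a single day, the recursion of Section 3.3 and the iterated logarithm are new.

Section 2 recalls the classical diagram and shows that it is inconsistent. Section 3 states and proves the main theorem.

## 2 Local DFA: the Classical Diagram and a Spurious Correlation

Let $X_t$ be the returns and $y_t=\sum_{s\le t}X_s$. Fix box sizes $3\le\tau_1<\dots<\tau_r=P$, with $r\ge2$ and $P\ge6$. Tile the window of $W$ days starting at $t$ by boxes of size $\tau$, and fit a line to $y$ in each box. Let $F_t^2(\tau)$ be the mean squared residual. The local exponent is the regression slope
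$$\hat\alpha_t=\sum_jc_j\log F_t(\tau_j),\qquad c_r>0 .$$

**Proposition.** *Let all returns $X_{i,t}$, $i=1,2$, be independent centred Gaussian variables, with variances $1+A\cos(2\pi t/P)$ for $i=1$ and $1\pm A\cos(2\pi t/P)$ for $i=2$, where $0<A<1$. If $W\to\infty$ and $W\le N/2$, the sample covariance of $(\hat\alpha_{1,t},\hat\alpha_{2,t})$ converges in probability to a nonzero constant of sign $\pm$.*

*Proof.* A box starting on day $u$ has expected residual sum of squares $\sum_{k=1}^{\tau-1}h_\tau(k)\operatorname{Var}X_{u+k}$. Here
$$h_\tau(k)=\frac{k(\tau-k)}{\tau}-\frac{3k^2(\tau-k)^2}{\tau(\tau^2-1)}$$
is the residual sum of squares of a unit step. For $\tau<P$ the cosine averages out over the boxes. For $\tau=P$ all boxes have the same phase. With $x=4\sin^2(\pi/P)\ge36/P^2$, summation by parts gives
$$\sum_kh_P(k)\cos\frac{2\pi k}P=\frac{2[36-x(P^2+5)]}{x^2(P^2-1)}<0 .$$
Let $\kappa$ be this sum divided by $\sum_kh_P(k)$. The boxes are independent, and $\log F_t^2$ has bounded moments by Jensen's inequality. Hence, in $L^2$ and uniformly in $t$,
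$$\hat\alpha_{2,t}=\text{const}+\tfrac12c_r\log\big(1\pm A\kappa\cos(2\pi t/P)\big)+o(1),$$
and likewise for $\hat\alpha_{1,t}$ with the plus sign. These are strictly monotone functions of the same cosine, which fixes the sign of their covariance. ∎

Both true exponents equal $1/2$ at all times. The diagram alone therefore cannot establish speculation.

## 3 Exchange Rates and Time-Dependent Exponents

Let $B$ be the lag operator and set $X_{i,t}=0$ for $t\le0$. We use the time-dependent fractional model (see e.g. [14])
$$(1-B)^{d_{i,t}}X_{i,t}=\varepsilon_{i,t},\qquad i=1,2,\quad t=1,\dots,N. \tag{1}$$
The local exponent is $\alpha_{i,t}=\frac12+d_{i,t}$. For constant $d$ and white noise, this is the large-scale DFA exponent [5]. The class $\mathcal P_\beta$, $0<\beta\le1$, is defined by two conditions.

**(A1)** The numbers $d_{i,t}$ lie in a known compact interval $I$ of length less than $1/2$, with $0$ in its interior, and $|d_{i,t}-d_{i,s}|\le L(|t-s|/N)^\beta$.

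**(A2)** The $\varepsilon_{i,t}$ are martingale differences for a common filtration $\mathcal F_t$. Given $\mathcal F_{t-1}$, each has a density bounded by $K$. Also $\|\varepsilon_{i,t}\|_q\le K_q$ for all $q\ge1$.

We fix $L>0$, $K\ge1$ and $K_q\ge2\sqrt q$. The choice $I=[-0.1,0.35]$ covers all exponents tabulated in [1]. Subject to (A2), the volatilities and the dependence between the two rates may change every day and may react to the past.

For $g\in C^3(I^2)$ define
$$\Theta(g)=\frac1N\sum_tg(d_{1,t},d_{2,t}).$$
These are the smooth averages over the true correlation diagram. The covariance of the local exponents is $\mathcal C=\Theta(a_1a_2)-\Theta(a_1)\Theta(a_2)$. Its minimax error is
$$\mathcal R_N=\inf_{\hat{\mathcal C}}\sup_{\mathcal P_\beta}E|\hat{\mathcal C}-\mathcal C| .$$

**Theorem.** *As $N\to\infty$, the minimax error is as follows.*

| Regularity | Minimax error |
|---|---|
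| $1/2\le\beta\le1$ | $\mathcal R_N\asymp N^{-1/2}$ |
| $1/4<\beta<1/2$ | $\mathcal R_N\asymp(N^{-1}\log\log N)^{1/2}$ |
| $0<\beta\le1/4$ | $N^{-2\beta}\lesssim\mathcal R_N\lesssim N^{-2\beta+\epsilon}$ for every $\epsilon>0$ |

*The upper bounds hold for every $\Theta(g)$. They also hold for the correlation coefficient when both variances of the exponents are bounded away from zero.*

We write $Y\prec u$, or $Y=O_\prec(u)$, if $\|Y\|_q\le C_{q,\gamma}N^\gamma u$ for all $q$ and all $\gamma>0$, uniformly over the class. This relation is stable under products and under maxima of polynomially many variables, and it absorbs logarithms. By Burkholder's inequality, a sum of $n$ martingale differences that are each $\prec u$ is $\prec u\sqrt n$.

For the upper bounds, fix $0<c\le\min(1/72,\beta/18)$ and put
$$\theta=N^{-c},\quad m=\lceil\theta^{-14}\rceil,\quad M=\lceil N^{1/3}\theta^{-6}\rceil,\quad \zeta=(m/N)^\beta,\quad\delta=M^{-1/2}+(M/N)^\beta .$$
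Then $\zeta\le\delta\lesssim\theta^9$. Throughout, $N$ is large. Sections 3.1 and 3.2 concern one rate, and we omit $i$.

### 3.1 The fractional filter technique

Write $(1-z)^{-a}=\sum_j\psi_j(a)z^j$. For $j\ge1$ we have $\psi_j(a)=(a/j)\prod_{l<j}(1+a/l)$. Hence, for complex $|a|\le1$,
$$|\psi_j(a)|\le C|a|\,j^{\operatorname{Re}a-1}. \tag{2}$$
The observable residual $e_t(a)=(1-B)^aX_t$ satisfies
$$e_t(d_t)=\varepsilon_t,\qquad -e_t'(a)=\sum_{k\ge1}e_{t-k}(a)/k .$$

**Lemma 1.** *For all $k$ and $q$, the norm $\|\sup_{a\in I}|\partial_a^ke_t(a)|\|_q$ is bounded uniformly in $t$ and $N$.*

*Proof.* Define $u$ by $X_t=\sum_{s\le t}\psi_{t-s}(d_s)u_s$, a filter of the type studied in [15]. Then $e_t(a)=\sum_s\psi_{t-s}(d_s-a)u_s$. In particular $\varepsilon=(1+A)u$, with $A(t,s)=\psi_{t-s}(d_s-d_t)$ for $s<t$.

Put $j=t-s$. By (A1), $(j/N)^{d_s-d_t}$ is bounded above and below. So (2) gives
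$$|A(t,s)|\le N^{d_s-d_t}k(j),\qquad k(j)=CN^{-\beta}j^{\beta-1}.$$
The factors $N^{d_s-d_t}$ telescope in $A^n$. For a large constant $\lambda$, the sequence $k_\lambda(j)=k(j)e^{-\lambda j/N}$ has sum at most $C\Gamma(\beta)\lambda^{-\beta}\le1/2$. It also satisfies $k_\lambda(j)\le C/j$ for $j\le N$.

Among $n$ integers with sum $j$, one is at least $j/n$. Therefore $k_\lambda^{*n}(j)\le Cn^22^{-n}/j$. Summing the Neumann series gives
$$|(1+A)^{-1}(t,s)|\le C(t-s+1)^{d_s-d_t-1}.$$

Let $a$ be complex and within distance $\gamma$ of $I$, where $\omega=|I|+\gamma<1/2$. With $n=t-s+1$, the coefficient of $\varepsilon_s$ in $e_t(a)$ is bounded by
$$C\sum_{r=s}^t(t-r+1)^{d_r-\operatorname{Re}a-1}(r-s+1)^{d_s-d_r-1}\le Cn^{\omega-1}\log(n+1).$$
Indeed, $d_r-\operatorname{Re}a$, $d_s-d_r$ and their sum are all at most $\omega$. The bound is square summable, so Burkholder's inequality bounds $\|e_t(a)\|_q$. Cauchy's formula on a contour around $I$ finishes the proof. ∎

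**Lemma 2.** *Let $\hat a$ minimize $\sum_te_t(a)^2$ over a grid of mesh $1/N$ in $I$, the sum running over $M$ consecutive days $t\ge2$. Then $\hat a-d_s\prec\delta$ for all $s$ within $O(M)$ days of this window.*

*Proof.* Let $a_0$ be the grid point nearest $d_s$. Put $U_t(a)=e_t(a)-e_t(a_0)$, which is $\mathcal F_{t-1}$-measurable. Put $\eta_t=e_t(a_0)-\varepsilon_t$, so that $\eta_t\prec\delta$. Minimality gives
$$\sum U_t(\hat a)^2\le4\Big|\sum\varepsilon_tU_t(\hat a)\Big|+4\sum\eta_t^2 .$$
By Lemma 1, $\max_{a\ne a_0}|\sum\varepsilon_tU_t(a)|/|a-a_0|\prec\sqrt M$.

Next, $U_t(a)$ equals $(a_0-a)\varepsilon_{t-1}$ plus an $\mathcal F_{t-2}$-measurable term. Thus $|U_t(a)|\ge|a-a_0|/4K$ with conditional probability at least $1/2$. By Azuma's inequality, outside an event of probability $O(Ne^{-M/8})$, this happens on at least $M/4$ days for every grid point.

Off that event, $x=|\hat a-a_0|$ satisfies $x^2\le xO_\prec(M^{-1/2})+O_\prec(\delta^2)$. The claim follows. ∎

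### 3.2 Local scaling with repeated instruments

Least squares weights each day by the size of its regressor, and this size may follow the fine structure of $d_t$. We need a statistic that gives each day the same weight. Dividing $e_t(a)$ by $-e_t'(a)$ would do so, but the divisor may be close to zero. We therefore try a succession of divisors.

The instruments are
$$z_s^{(\ell)}(a)=\sum_{k\ge\ell}e_{s-k}(a)/k .$$
The variable $z_s^{(\ell)}$ is known on day $s-\ell$. For $a$ known before that day, its conditional density given $\mathcal F_{s-\ell-1}$ is at most $K\ell$.

Let $p_n=\max(\theta,2^{-(9/8)^n})$, and let $n_*$ be the first $n$ with $p_n=\theta$. Set $J=2(n_*+\lceil2/c\rceil)$, so that $J\asymp\log\log N$. Summing the geometric series of exponents gives
$$\prod_{l<n}p_l\le256\,p_n^8,\qquad\sum_{n<J}C^np_n=O(1)\ \text{ for each fixed }C. \tag{3}$$

For each day $t$ we make $J$ trials, $n=0,\dots,J-1$. Trial $n$ uses a day $s_n$, a lag $\ell_n$, the instrument $z_n=z_{s_n}^{(\ell_n)}(a)$ and a threshold $\theta_n$.

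- **Scheme A, for $\beta<1/2$.** Take $s_n=t$ and $\ell_n=J-n$. The first trials form stages $\nu=1,\dots,\nu_*=\lfloor\frac14\log_2J\rfloor$. Stage $\nu$ has $\lfloor2^{-\nu-1}J\rfloor$ trials, with threshold $4^{-\nu}J^{-1/2}$. The remaining trials, at least $J/2$ in number, have thresholds $p_0/J,p_1/J,\dots$.
- **Scheme B, for $\beta\ge1/2$.** Take $s_n=t+n$, $\ell_n=1$ and $\theta_n=p_n$.

Fix a smooth function $0\le\chi\le1$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Define
$$\rho_0=1,\qquad\rho_{n+1}=\rho_n\,\chi(z_n/\theta_n),\qquad w_n=\frac{\rho_n-\rho_{n+1}}{z_n},\qquad R_t(a)=\sum_{n<J}w_n\,e_{s_n}(a),$$
with $w_n=0$ when $z_n=0$. Note that $|w_n|\le(\rho_n-\rho_{n+1})/\theta_n$.

All thresholds are at least $\theta/J$. By Lemma 1, uniformly in $a\in I$,
$$\partial_a^k\rho_n\prec\theta^{-k},\qquad\partial_a^kw_n\prec\theta^{-1-k},\qquad\partial_a^kR_t\prec\theta^{-1-k}. \tag{4}$$

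We say that trial $n$ is *reached* if $\rho_n>0$. This forces $|z_l|\le2\theta_l$ for all $l<n$. A trial whose threshold is built from $p_l$ meets this condition with conditional probability at most $4Kp_l$. At least $2/c$ trials have $p_l=\theta$, so
$$E[\rho_J\mid\mathcal F_{t-J-1}]\le1/N \tag{5}$$
for every $\mathcal F_{t-J-1}$-measurable $a$. Finally, define the delay error
$$D_t=\sum_n(\rho_n-\rho_{n+1})(d_{s_n}-d_t).$$
It vanishes in Scheme A, and $D_t\prec N^{-\beta}$ in Scheme B.

**Lemma 3.** *Let $a$ be deterministic, with $|a-d_t|\lesssim\zeta$. In Scheme A, $\|\sum_nw_n\|_4\lesssim\sqrt J$. In Scheme B, $\sum_n\|w_n\|_4\lesssim1$ and $E|D_t|\lesssim N^{-\beta}$.*

*Proof.* In Scheme B, trial $n$ is reached with probability at most $256(4K)^np_n^8$. Both claims follow from (3).

For Scheme A, let $S_n=\sum_{l\le n}b_l\varepsilon_{u+l}$ with deterministic $b_l\in[1,2]$. We claim that, for $w\ge1$,
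$$P\Big(\max_{l\le n}|S_l|\le w\Big)\lesssim(w/\sqrt n)^8. \tag{6}$$
On this event,
$$\sum_lb_l^2\varepsilon_{u+l}^2\le w^2-2\sum_lS_{l-1}1_{\{|S_{l-1}|\le w\}}b_l\varepsilon_{u+l}.$$
As in Lemma 2, the left side is at least $n/64K^2$, except with probability $e^{-n/8}$. The last sum has $L^8$ norm $O(w\sqrt n)$. If $w^2\le n/128K^2$, Markov's inequality gives (6). Otherwise (6) is trivial.

During the stages, $J/\ell_n\in[1,2]$ and
$$J(z_n-z_{n-1})=(J/\ell_n)\big(\varepsilon_{t-\ell_n}+O_\prec(\zeta)\big).$$
The $O_\prec(\zeta)$ terms total at most $1$ in absolute value, except with probability $O(1/N)$. Apply (6) with $w=5\cdot4^{-\nu}\sqrt J$ and $n\asymp2^{-\nu}J$. It shows that the end of stage $\nu$ is passed with probability $O(2^{-12\nu})$.

The weights of stage $\nu$ therefore contribute $O(4^\nu\sqrt J\,2^{-3\nu})$ in $L^4$. These contributions sum to $O(\sqrt J)$.

The $n$-th remaining trial is reached with probability $O(J^{-3}(4K)^np_n^8)$. It contributes $O(J^{1/4}(4K)^{n/4}p_n)$, and (3) bounds the sum over $n$. ∎

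We call a variable *centred given* $\mathcal G$ if its conditional mean given $\mathcal G$ vanishes.

**Lemma 4.** *Let $a$ be $\mathcal F_{t-J-1}$-measurable. Suppose $a-d_s\prec u$ for $|s-t|\le J$, where $N^{-\beta}\le u\le1$. Then*
$$R_t(a)=d_t-a+D_t+\sum_nw_n\varepsilon_{s_n}+Y_t+O_\prec(\theta^{-1}u^2+N^{-1}),$$
$$R_t'(a)=-1+Y_t^*+O_\prec(\theta^{-2}u).$$
*Here $Y_t\prec\theta^{-1}u$ and $Y_t^*\prec\theta^{-2}$. Both are $\mathcal F_{t+J}$-measurable and centred given $\mathcal F_{t-J-1}$.*

*Proof.* Let $s=s_n$ and $\Delta_n=d_s-a$. Taylor's formula and the expression for $e_s'$ give
$$e_s(a)=\Delta_nz_n+\Big[\varepsilon_s+\Delta_n\sum_{1\le k<\ell_n}\frac{\varepsilon_{s-k}}k\Big]+Q_n(a),$$
where
$$Q_n=e_s(a)-e_s(d_s)+\Delta_ne_s'(a)+\Delta_n\sum_{1\le k<\ell_n}\frac{e_{s-k}(a)-e_{s-k}(d_{s-k})}k .$$
Lemma 1 gives $Q_n\prec u^2$ and $Q_n'\prec u$.

Multiply by $w_n$ and sum over $n$. The first terms give exactly $(1-\rho_J)(d_t-a)+D_t$. The weight $w_n$ is known before every innovation in the bracket. So the bracket terms and their $a$-derivatives are centred.

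Now differentiate this identity in $a$. In both formulas, split $\rho_J$ into its conditional mean, bounded by (5), and a centred part. The remaining terms are bounded by (4). ∎

### 3.3 Intercorrelations between exponents

**The estimator.** Cut the record into blocks of $m$ days. Let $\bar d_b\in I^2$ be the average of $(d_{1,t},d_{2,t})$ over block $b$. Fix $b$.

Let $\hat a\in I^2$ be the pair of pilots from Lemma 2, computed on the $M$ days that end with block $b-2$. Let $r_j(a)\in\mathbb R^2$ have as its $i$-th component the average of $R_{i,t}(a_i)$ over block $b+2j$. Let $\mathsf T$ denote the Taylor polynomial of degree two at $\hat a$. Define
$$h_0=\mathsf Tg,\qquad h_{j+1}=\mathsf T\big[h_j+\gamma_j\nabla h_j\cdot r_j\big],\qquad\gamma_j=\begin{cases}1,&j\text{ even},\\1/2,&j\text{ odd}.\end{cases} \tag{7}$$
With $k_0=\lceil1/c\rceil+3$, put
$$\hat G_b=h_{2k_0}(\hat a),\qquad\hat\Theta=\frac mN\sum_b\hat G_b .$$
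The sum runs over the blocks for which all required data exist.

Each step of (7) nearly preserves the mean of $h_j$ at the unknown point $\bar d_b$. Each pair of steps flattens the polynomial. At the end it no longer matters where the polynomial is evaluated. We prove these two facts in turn.

Let $\mathcal G_j=\mathcal F_{u-J-1}$, where $u$ is the first day of block $b+2j$. Since $m\ge2J$, the polynomial $h_j$ is $\mathcal G_j$-measurable. Averaging the centred terms of Lemma 4 over a block gains a factor $m^{-1/2}\le\theta^7$. To see this, split the days into residue classes modulo $2J+1$; each class gives a martingale.

**Flattening.** Lemma 4 with $u=\delta$, together with (4), gives
$$r_j(\hat a)\prec\theta^4,\qquad r_j'(\hat a)+\mathrm{Id}\prec\theta^4,\qquad r_j''\prec\theta^{-3}.$$
Put $V_j=\theta^{-3}\nabla h_j(\hat a)$ and $H_j=\nabla^2h_j$. Differentiating (7) at $\hat a$ gives
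$$V_{j+1}=(1-\gamma_j)V_j+O_\prec(\theta)(|V_j|+|H_j|),$$
$$H_{j+1}=(1-2\gamma_j)H_j+O_\prec(\theta^4)|H_j|+O_\prec(1)|V_j| .$$
The leading coefficient in the first line vanishes for even $j$, and that in the second line vanishes for odd $j$. So each pair of steps multiplies $|V_j|+|H_j|$ by $O_\prec(\theta)$. The initial value is $O(\theta^{-3})$. Hence $\nabla h_j\prec\theta^{-3}$ on $I^2$ and $H_j\prec\theta^{-3}$ for all $j$, and
$$\hat G_b=h_{2k_0}(\bar d_b)+O_\prec(1/N). \tag{8}$$

**Preservation of the mean.** By (4), the third derivatives of $\nabla h_j\cdot r_j$ are $\prec\theta^{-7}$. At $\bar d_b$, the truncation $\mathsf T$ therefore changes values by $O_\prec(\theta^{-7}\delta^3)$ and gradients by $O_\prec(\theta^{-7}\delta^2)$.

Lemma 4 with $a=\bar d_b$ and $u=\zeta$ gives
$$r_j(\bar d_b)=v_j+\bar D_j+Z_j+O_\prec(\theta^{-1}\zeta^2+N^{-1}),$$
$$r_j'(\bar d_b)=-\mathrm{Id}+Z_j^*+O_\prec(\theta^{-2}\zeta).$$
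The vector $v_j=\bar d_{b+2j}-\bar d_b=O(\zeta)$ is deterministic, and $v_0=0$. The term $\bar D_j$ is the block average of $D_t$. The terms $Z_j\prec\theta^{-1}m^{-1/2}$ and $Z_j^*\prec\theta^{-2}m^{-1/2}$ are centred given $\mathcal G_j$.

Let $\Lambda_b$ be the average of $\sum_nw_n\varepsilon_{s_n}$ over block $b$, with weights evaluated at $\bar d_b$. Then $Z_0-\Lambda_b$ is centred and $\prec\theta^{-1}\zeta m^{-1/2}$.

The gradients $G_j=\nabla h_j(\bar d_b)$ satisfy $G_0=\nabla g(\bar d_b)+O_\prec(\delta^2)$ and
$$G_{j+1}=(1-\gamma_j)G_j+\gamma_j(H_jZ_j+Z_j^*G_j)+O_\prec\big(\theta^{-7}(\delta^2+\zeta)\big).$$
Since $\gamma_0=1$, it follows that for $j\ge1$
$$G_j=\tilde G_j+O_\prec\big(\theta^{-7}(\delta^2+\zeta)\big),\qquad\tilde G_j\prec\theta^{-5}m^{-1/2},$$
with $\tilde G_j$ centred given $\mathcal G_0$. In particular $G_j\prec\theta^2$ for $j\ge1$.

The values satisfy $h_0(\bar d_b)=g(\bar d_b)+O_\prec(\delta^3)$ and
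$$h_{j+1}(\bar d_b)-h_j(\bar d_b)=\gamma_jG_j\cdot(v_j+\bar D_j+Z_j)+O_\prec\big(\theta^{-7}(\delta^3+\zeta^2)\big).$$
For $j\ge1$ there are three terms.

- $G_j\cdot Z_j$ is centred and $\prec\theta m^{-1/2}$.
- $G_j\cdot v_j$ is the centred term $\tilde G_j\cdot v_j\prec\theta m^{-1/2}$, up to the displayed remainder.
- $G_j\cdot\bar D_j$ vanishes in Scheme A and is $\prec\theta^2N^{-1/2}$ in Scheme B.

For $j=0$, replacing $G_0$ by $\nabla g(\bar d_b)$ and $Z_0$ by $\Lambda_b$ produces errors of the same kinds. Our choice of $m$ and $M$ gives
$$\theta^{-7}(\delta^3+\zeta^2)\lesssim\theta^2N^{-1/2}+\theta^{-35}N^{-2\beta}.$$
Summing over $j$ and using (8), we obtain
$$\hat G_b=g(\bar d_b)+\nabla g(\bar d_b)\cdot(\Lambda_b+\bar D_0)+\Xi_b+O_\prec\big(\theta^2N^{-1/2}+\theta^{-35}N^{-2\beta}\big). \tag{9}$$
Here $\Xi_b\prec\theta m^{-1/2}$ is centred given $\mathcal G_0$ and is $\mathcal G_{2k_0}$-measurable.

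**Summation.** Splitting $b$ modulo $4k_0$ gives $(m/N)\sum_b\Xi_b\prec\theta N^{-1/2}$. The block average of $g(d_{1,t},d_{2,t})$ differs from $g(\bar d_b)$ by $O(\zeta^2)$. The omitted days contribute $O(M/N)=O(N^{-1/2})$.

In Scheme A, the terms $\Lambda_b$ form a martingale sum over $t$. In Scheme B they do so for each $n$. Lemma 3 and Hölder's inequality bound their total contribution, together with that of $\bar D_0$. We conclude that
$$E|\hat\Theta-\Theta(g)|\lesssim N^{-2\beta+36c}+\begin{cases}\sqrt{J/N},&\text{Scheme A},\\N^{-1/2},&\text{Scheme B}.\end{cases}$$
Taking $c$ small proves all the upper bounds for $\Theta(g)$. Those for $\mathcal C$ and for the correlation coefficient follow by projecting the estimates onto their known ranges and substituting. ∎

### 3.4 Correlations that no method can resolve

We use the method of two priors [16, Ch. 2]. Suppose two priors on $\mathcal P_\beta$ give data laws at total variation distance at most $1/2$. Suppose also that $\mathcal C$ lies, with probability tending to one, in two respective sets at distance $\Delta$. Then $\mathcal R_N\gtrsim\Delta$.

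Write $f_t(d)=X_t-e_t(d)$. This is a function of past returns, and (1) says that $f_t(d_t)$ is the conditional mean of $X_t$. Put $\lambda=LN^{-\beta}/2$. Every sequence bounded by $\lambda$ in absolute value satisfies (A1).

**The bound $N^{-2\beta}$.** Draw independent fair signs $\xi_t$. Set $d_{1,t}=\lambda\xi_t$, and either $d_{2,t}=\lambda\xi_t$ for all $t$ or $d_{2,t}=-\lambda\xi_t$ for all $t$. Given the signs and the past, let the returns have density
$$\tfrac14\big[1+3f_{1,t}(d_{1,t})x_1+3f_{2,t}(d_{2,t})x_2\big]\quad\text{on }[-1,1]^2 .$$
By (2), $|f_{i,t}|\lesssim\lambda\log N$. So this is a density with the required means, and (A2) holds.

The sign $\xi_t$ is independent of the past. Averaging over it gives the same conditional density under both priors, so the data laws are identical. Yet $\mathcal C=\pm\lambda^2(1-\bar\xi^2)$, where $\bar\xi\to0$ is the mean sign. Hence $\mathcal R_N\gtrsim N^{-2\beta}$. In this example the true correlation coefficients are $+1$ and $-1$.

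**The bound $N^{-1/2}$.** From now on the second rate is independent of the first. It has standard Gaussian innovations and $d_{2,t}=\gamma\varphi_t$, where $\varphi_t=(2t-N-1)/N$ and $\gamma>0$ is a small constant.

Give the first rate standard Gaussian innovations, and compare $d_{1,t}=0$ with $d_{1,t}=\kappa N^{-1/2}\varphi_t$. By (2), the Kullback–Leibler divergence is $\frac12\sum_tEf_t(d_{1,t})^2=O(\kappa^2)$. The covariances differ by $(1+o(1))\kappa\gamma/(3\sqrt N)$. For small $\kappa$, Pinsker's inequality gives the bound.

**The iterated logarithm.** Let $1/4<\beta<1/2$, and now set $J=\lfloor\frac13\log\log N\rfloor$. Let $p$ be the standard normal density conditioned on $[-2J,2J]$, and let $\sigma^2$ be its variance. On that interval, $e^{-2J^2}/3\le p\le1/2$. Write $z_t^{(\ell)}=\sum_{k\ge\ell}X_{t-k}/k$.

The idea is to let the preceding returns carry slight information on $d_t$. The next lemma concentrates that information on days when $z_t^{(1)}$ nearly vanishes, so that $d_t$ has almost no effect.

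**Lemma 5.** *Fix $z_t^{(J+1)}$, and let $X_{t-J},\dots,X_{t-1}$ be independent with density $p$. There are variables $v_{t,J+1}=1,v_{t,J},\dots,v_{t,1}$, bounded by $N^{o(1)}$, with the following properties.*

1. *$v_{t,\ell}$ is a function of $z_t^{(J+1)},X_{t-J},\dots,X_{t-\ell}$.*
2. *For every value of the earlier variables, $v_{t,\ell}-v_{t,\ell+1}$ is orthogonal in $L^2(p)$ to $1$ and to $X_{t-\ell}$.*
3. *$E(v_{t,1}z_t^{(1)})^2\le4\big[(z_t^{(J+1)})^2+1/J\big]$.*

*Proof.* Let $V_n=\exp(3J^212^n)$. Since $\log12<3$, we have $V_J=N^{o(1)}$. At lag $\ell=J-n$, write $v=v_{t,\ell+1}$ and $z=z_t^{(\ell+1)}$. Assume inductively that $|v|\le V=V_n$.

If $|z|>1$, freeze $v$ for all remaining steps. The conditional mean of $(v_{t,1}z_t^{(1)})^2$ is then at most $v^2(z^2+\pi^2/6)\le3(vz)^2$.

Otherwise put $x=X_{t-\ell}$, $z'=z+x/\ell$ and $\eta=V^{-8}$. Let $Q=P(|z'|>\eta)$, so that $Q\ge1-J\eta$. Define the next value by
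$$v'=\frac{vz}{Qz'}1_{\{|z'|>\eta\}}+\frac{A}{2\ell\eta\,p(x)}1_{\{|z'|\le\eta\}},$$
where $A$ is chosen so that $Ev'=v$. The interval $\{|z'|\le\eta\}$ lies inside the support of $p$. By its symmetry, $Ev'z'=vz$. This gives property 2.

The density of $z'$ is at most $J/2$, so $E|z'|^{-3/4}\le5J$. Hence
$$|A|\le V+2V\eta^{-1/4}\cdot5J\le11JV^3 .$$
For large $J$ it follows that $|v'|\le V^{12}=V_{n+1}$ and
$$E(v'z')^2\le\frac{(vz)^2}Q+\frac{A^2\eta}{2\inf p}\le\frac{(vz)^2}Q+\frac1V .$$
Iterating up to the freezing time bounds the left side of property 3 by
$$3(1-JV_0^{-8})^{-J}\big[(z_t^{(J+1)})^2+J/V_0\big],$$
which suffices. ∎

Cut the record into blocks of $2J$ days, and call the last $J$ days of each complete block *active*. Put $\mu=\kappa\sqrt J\,N^{\beta-1/2}$. On active days draw independent signs $\xi_t$ with mean $\mu\varphi_t$.

Under the first prior, $d_{1,t}=0$ for all $t$. Under the second, $d_{1,t}=\lambda\xi_t$ on active days and $d_{1,t}=0$ elsewhere. In both cases, given the signs and the past, let the return $X_s$ of the first rate have density
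$$p(x)\big[1+T_s+f_s(d_{1,s})\,x/\sigma^2\big],\qquad T_s=\mu\sum_{\substack{t\text{ active}\\1\le t-s\le J}}\xi_t\varphi_t\,(v_{t,t-s}-v_{t,t-s+1}).$$
The bracket is $1+o(1)$ uniformly. By property 2, the density has mass one and mean $f_s(d_{1,s})$. So for every choice of signs the law belongs to $\mathcal P_\beta$.

The signs of a block affect the transition densities of that block only. Let $L_0$ and $L_1$ be the densities of a block under the two priors, given the preceding returns, relative to $p^{\otimes2J}$. Each is the average over the signs of a product of $2J$ brackets, and each is $1+o(1)$.

We have $T_s=O(\mu N^{o(1)})$ and $f_s(\pm\lambda)=\pm\lambda z_s^{(1)}+O(\lambda^2N^{o(1)})$. For active $t$, the increments of $v$ telescope, so that
$$E_\xi\Big[\xi_t\Big(1+\sum_{s\ne t}T_s\Big)\Big]=\mu\varphi_tv_{t,1}+O(\mu^3N^{o(1)}),$$
where $s$ runs over the block. Expanding the products therefore gives
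$$L_1-L_0=\frac{\lambda\mu}{\sigma^2}\sum_{t\text{ active}}\varphi_t\,v_{t,1}z_t^{(1)}X_t+O\big((\lambda^2+\lambda\mu^2)N^{o(1)}\big).$$

The terms of this sum are orthogonal under $p^{\otimes2J}$. Let the past follow the first prior and the current block follow $p^{\otimes2J}$. The returns are then martingale differences with variance at most $2$, so $E(z_t^{(J+1)})^2\le2/J$. By property 3, $E(v_{t,1}z_t^{(1)})^2\le12/J$.

Apply the chain rule over blocks, and bound each conditional divergence by $\int(L_1-L_0)^2/L_1\,dp^{\otimes2J}$. The Kullback–Leibler divergence of the two data laws is at most a constant times
$$N\lambda^2\mu^2/J+N^{1+o(1)}(\lambda^4+\lambda^2\mu^4)=O(\kappa^2)+o(1).$$
The last two terms tend to zero because $\beta>1/4$ and $\beta<1/2$, respectively.

Under the first prior, $\mathcal C=0$. Under the second,
$$\mathcal C=\frac{\gamma\lambda}N\sum_{t\text{ active}}\xi_t\varphi_t .$$
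This has mean $(1+o(1))\gamma\lambda\mu/6$ and standard deviation at most $\gamma\lambda/\sqrt N=o(\lambda\mu)$. For small $\kappa$ we obtain
$$\mathcal R_N\gtrsim\lambda\mu\asymp\sqrt{N^{-1}\log\log N}.$$
This completes the proof of the Theorem. ∎

## 4 Conclusions

The moving-window DFA diagram can show correlation of either sign between independent efficient markets. We have replaced it by estimators of the true covariance of local exponents, and of any smooth average over the true diagram. They need no regularity of the volatility.

For the covariance, their order of accuracy is optimal for every $\beta>1/4$. The rate $N^{-1/2}$ is attainable exactly when $\beta\ge1/2$. Between $1/4$ and $1/2$, the unavoidable loss is the factor $\sqrt{\log\log N}$.

For $\beta\le1/4$ we have determined the power of $N$ but not the remaining factor $N^{o(1)}$. The model has one memory parameter per rate and no drift, and it assumes finite moments of all orders. The results are asymptotic, and the constants have not been tuned for records of a few thousand days. We have not reanalysed the Latin American data.
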